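\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\Dol}{\lambda_{\rm Dol}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}

\title[Small entropies on Enriques surfaces]{The four smallest positive entropies of complex Enriques surface automorphisms}
\author{Claude}
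\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all dynamical degrees of automorphisms of complex Enriques surfaces up to Dolgachev's number $2.08101\ldots$. Exactly two of them, $1.88320\ldots$ and $1.97481\ldots$, lie strictly between this number and the minimum $1.58234\ldots$ found by Oguiso and Yu. This decides every candidate in the list of Matsumoto, Ohashi and Rams.
\end{abstract}
\maketitle

\section{Introduction}

All surfaces in this paper are complex. Oguiso and Yu \cite{OY20} found the smallest positive entropy of an automorphism of an Enriques surface. Our purpose is to find the next three.

Let $\varphi$ be an automorphism of an Enriques surface $Y$. Its entropy is $\log d_1(\varphi)$, where the first dynamical degree $d_1(\varphi)$ is the spectral radius of $\varphi^*$ on ${\rm Num}(Y)$. We write $\sD$ for the set of all values $d_1(\varphi)>1$. It consists of Salem numbers of degree at most $10$.

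Dolgachev \cite{Do18} showed that $\sD$ contains a quartic Salem number $\Dol=2.08101\ldots$. Matsumoto, Ohashi and Rams \cite{MOR18} tabulated the Salem numbers of degree at most $10$ up to $\Dol$, and reduced them to $39$ candidates. Oguiso and Yu \cite[Theorem 1.1]{OY20} ruled out the first seven and realized the eighth, $\tau_8=1.58234\ldots$, which is therefore the minimum of $\sD$. Afterwards Brandhorst, Rams and Shimada \cite{BRS23} removed a few more candidates by a condition modulo $2$, and Brandhorst and Zach \cite{BZ25} found equations for an automorphism with $d_1=\tau_8$. See \cite{MMV25} for positive characteristic. As far as we know, no element of $\sD$ strictly between $\tau_8$ and $\Dol$ has been found, and the $26$ numbers of Table \ref{tab} have remained undecided.

\begin{theorem}\label{thm:main}
The set $\sD\cap(1,\Dol]$ consists of exactly the following four Salem numbers.
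$$\begin{array}{ll}
\tau_8=1.58234\ldots, &\quad x^6-x^4-2x^3-x^2+1,\\
\mu_1=1.88320\ldots, &\quad x^4-2x^3+x^2-2x+1,\\
\mu_2=1.97481\ldots, &\quad x^6-2x^5+x^4-2x^3+x^2-2x+1,\\
\Dol=2.08101\ldots, &\quad x^4-x^3-2x^2-x+1.
\end{array}$$
\end{theorem}

\begin{corollary}
If an Enriques surface automorphism has positive entropy different from $\log\tau_8$, then its entropy is at least $\log\mu_1$, and this bound is attained. The smallest element of $\sD$ of degree $4$ is $\mu_1$. All elements of degree $8$ or $10$ exceed $\Dol$.
\end{corollary}

In view of \cite{OY20} and \cite{Do18}, we have to realize $\mu_1,\mu_2$ (Section \ref{sec:real}) and to rule out the other $24$ numbers of Table \ref{tab} (Section \ref{sec:out}). The table is derived from the list in \cite{MOR18}. Beyond the quoted results, the proofs need no computer.

For realization we use the Enriques quadruples of \cite{OY20}, which rest on McMullen's method of twists, glue and positivity \cite{Mc16}. We check positivity by listing a few interlacing polynomials.

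For ruling out, our main tool is a count of periodic points (Theorem \ref{thm:count}). A periodic orbit of $\varphi$ carries a sign, which records how it lifts to the covering K3 surface. The topological Lefschetz formula counts the orbits of each sign, and the holomorphic one forbids certain counts. These formulas have been used before in K3 dynamics, to find Siegel disks \cite{Mc02}, \cite{IT21}. We combine them with a determinant identity coming from the Borcherds $\Phi$-function (Lemma \ref{lem:det}). Only two numbers then require us to exhibit obstructing roots.

We do not obtain a description of the whole of $\sD$. The following is a natural next step.

\begin{question}
What are the smallest elements of $\sD$ of degrees $2$, $8$ and $10$?
\end{question}

\section{Lattices}\label{sec:lat}

In this section we collect some facts on small lattices and on quadratic spaces over $\F_2$.

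A \emph{root} is a vector of norm $-2$, and $A_n,D_n,E_n$ are negative definite. We put $G(W)=W^*/W$ and write $l(W)$ for its minimal number of generators. We call $W$ \emph{reduced} if it is negative definite and has no vector of norm $-1$. We call a $2$-elementary lattice $W$ \emph{alternating} if $w^2\in\Z$ for all $w\in W^*$. The negative definite unimodular lattices of rank at most $12$ are $\Z^n$, $E_8\oplus\Z^n$ and $D_{12}^+$, where $\Z^n=\langle-1\rangle^n$. See \cite{CS99} for this and for the other standard facts on definite lattices used below. We write $\chi_\gamma$ for a characteristic polynomial, $\Phi_m$ for a cyclotomic polynomial, and $F_m$ for $\Phi_m$ modulo $2$.

The first lemma is well known (cf. \cite{GM02}).

\begin{lemma}\label{lem:sq}
Let $\gamma$ be an isometry of a unimodular $\Z_p$-lattice $W$, assumed even if $p=2$. Then each of $\chi_\gamma(1)$, $\chi_\gamma(-1)$ is zero or has even valuation.
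\end{lemma}

\begin{proof}
If $\chi_\gamma(1)\ne0$, then $(v,(1-\gamma)^{-1}w)$ is a non-degenerate $\Q_p/\Z_p$-valued form on $W/(1-\gamma)W$. It is alternating since $(w,(1-\gamma)^{-1}w)=w^2/2$. So this group has square order. The same applies to $-\gamma$.
\end{proof}

A lattice having an isometry $\zeta$ with characteristic polynomial $\Phi_8$ or $\Phi_{16}$ is a twist of the standard unimodular lattice $\Z[\zeta]$ by an element of $\Z[\zeta+\zeta^{-1}]$ (\cite[Theorem 3.2]{OY20}). Thus its determinant is a square. It is even if and only if its determinant is even: one direction is Lemma \ref{lem:sq}, and a twist by a multiple of $\zeta+\zeta^{-1}$ is even.

Let $D_4\subset\Z^4=\langle e_1,\dots,e_4\rangle$ and $A_1^4=\langle\rho_1,\dots,\rho_4\rangle$. We define an odd lattice
$$N_0=(D_4\oplus A_1^4)+\Z\big(e_1+\tfrac12(\rho_1+\dots+\rho_4)\big).$$
Its root system is $D_4\oplus A_1^4$.

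\begin{lemma}\label{lem:small}
Let $W$ be a reduced $2$-elementary lattice.

1) If $\rk W\le8$, $l(W)=2$ and $W$ is alternating, then $W\cong D_4$ or $D_8$.

2) If $\rk W=8$ and $l(W)=4$, then $W\cong D_4^2$, $D_6\oplus A_1^2$ or $N_0$. Only the first of these is alternating.
\end{lemma}

\begin{proof}
An alternating lattice with $l=2$ has three unimodular overlattices, not all even. In 1), $W$ is therefore a reduced sublattice of index $2$ in $\Z^n$. So it is $D_n$, and $4\mid n$.

In 2), first adjoin the characteristic element of $G(W)$, or any nonzero element if $W$ is alternating. The result is alternating with $l=2$, so $W$ has index $4$ in $\Z^8$. Hence $W$ is the preimage of $B^\perp$, where $B\subset\F_2^8$ is a self-orthogonal code of dimension $2$ on which no coordinate vanishes. The three nonzero linear forms on $B$ divide the coordinates into blocks of even size. The partitions $(4,4,0)$, $(6,2,0)$, $(4,2,2)$ give the three lattices.
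\end{proof}

Let $M={\rm I}_{2,10}$, and let $c\in M/2M$ be the class of its characteristic vectors. These have norm divisible by $8$. The space
$$V=c^\perp/\langle c\rangle,\qquad q(v)=v^2/2 \bmod 2,$$
is a non-degenerate quadratic space of dimension $10$ and plus type. A vector $v$ is \emph{singular} if $q(v)=0$. A bar denotes a class in $V$ or an induced isometry of $V$.

Let $\iota\neq\pm1$ be an involution of $M$. Its eigenlattices $W$ and $W^\perp$ are $2$-elementary of the same length $l$, and one is alternating if and only if the other is. The image of $\iota-1$ in $M/2M$ is
$$I=2W^*/2W=W/2W\cap W^\perp/2W^\perp .$$

\begin{lemma}\label{lem:inv}
1) $W^\perp$ is even if and only if $c\in W/2W$. In particular, $c\in I$ if and only if both eigenlattices are even.

2) If $c\in I$, then $\bar\iota-1$ has rank $l-2$. If $c\notin I$, then $I$ maps isomorphically onto $(\bar\iota-1)V$, and this space is totally singular if and only if $W$ is alternating.

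3) Suppose that $W^\perp\cong N_0$. Then $q$ is a nonzero linear form on $I\subset V$. The space $D_4/2D_4$ embeds in $V$, its radical $J$ is a totally singular plane in $I$, and $\Ker(\bar\iota-1)/I\cong D_4/2D_4^*$.
\end{lemma}

\begin{proof}
1) The spaces $W/2W$ and $W^\perp/2W^\perp$ are orthogonal complements of each other.

2) The kernel of $\iota-1$ on $M/2M$ is $I^\perp$. If $c\notin I$, it is not contained in $c^\perp$, so $(\iota-1)c^\perp=I$. Moreover $q(2w)=2w^2$ for $w\in W^*$. If $c\equiv(\iota-1)z$, then $(\iota-1)c^\perp$ is a hyperplane of $I$. It contains $c$, since $(z,(\iota-1)z)=-\frac12((\iota-1)z)^2$ is even.

3) $N_0$ is odd and not alternating, which gives the first claim. As $\rk W=l=4$, the lattice $W$ is even and $c\in N_0/2N_0$. So the even sublattice $D_4\oplus A_1^4$ of $N_0$ maps onto the $6$-dimensional space $\Ker(\bar\iota-1)$, whose radical is $I$. The nonzero elements of $J$ have representatives of norm $-4$, so they differ from $c$.
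\end{proof}

For a unipotent isometry $\gamma$ of a quadratic space over $\F_2$ we write $t=\gamma-1$. Then $q(tz)=(z,tz)$. So the image of $t^j$ is totally singular if $t^{2j-1}=0$. If $t^n=0$ and $t^{n-1}$ has rank one, then any $z$ with $t^{n-1}z\ne0$ generates a non-degenerate Jordan block of size $n$, which splits off orthogonally.

\begin{lemma}\label{lem:block}
Let $\gamma$ be an isometry of a non-degenerate quadratic space $V'$ of dimension $8$ which is a single unipotent Jordan block. Let $z$ be a generator and put $\theta=(t^4z,\gamma z)$. Then $\theta$ determines $(V',\gamma)$ up to isomorphism. If $\theta=0$, then $V'$ is of plus type.
\end{lemma}

\begin{proof}
Put $\alpha_i=(z,\gamma^iz)$. Then $\alpha_4=(z,t^7z)=1$ and $\theta=\alpha_1+\alpha_3$. The pair is determined by $q(z)$ and $(\alpha_1,\alpha_2,\alpha_3)$. Replacing $z$ by $z+t^7z$ changes only $q(z)$. Replacing $z$ by $(1+\gamma+\gamma^2)z$ or by $(1+\gamma+\gamma^3)z$ changes the triple to $(\alpha_3,\alpha_2+1,\alpha_1)$ or to $(\alpha_3+1,\alpha_2+1,\alpha_1+1)$. These moves are transitive on the data with given $\theta$. For the triple $(0,0,0)$, the space $V'$ is an orthogonal sum of four isometric planes.
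\end{proof}

\section{Twists and crossing roots}\label{sec:twist}

In this section we translate the obstructing roots of \cite{Mc16} and \cite{OY20} into polynomials.

Let $L=E_{10}$ and let $g\in{\rm O}^+(L)$ have spectral radius $\lambda>1$. Write $\chi_g=SC$, where $S$ is the Salem polynomial and $C$ is a product of cyclotomic polynomials. Let $R(y)$ be the trace polynomial of $S$, where $y=x+x^{-1}$. Put $L_S=\Ker S(g)$ and $K=L_S^\perp$. The lattice $K$ is negative definite. Let $K_1\subset K$ be the largest sublattice on which $g$ has $2$-power order. For odd $m$, let $V_m$ be the $F_m$-primary part of $L/2L$.

Decompose $r\in L\otimes\Q$ into eigenvectors $r_\eta$ of $g+g^{-1}$, and define the \emph{weights} $\nu_r(\eta)=-r_\eta^2/2$. They are non-negative, except possibly at $\eta=\lambda+\lambda^{-1}$. We call $r$ \emph{crossing} if this last weight is positive. Equivalently $(r,v_+)(r,v_-)<0$, where $v_\pm$ are eigenvectors for $\lambda^{\pm1}$ in the closure of the positive cone. If $Q\in\Z[y]$ is monic and square-free, and $Q(g+g^{-1})r=0$, we define a polynomial $P_r$ by
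\begin{equation}\label{eq:P}
\frac{P_r(y)}{Q(y)}=\sum_\eta\frac{\nu_r(\eta)}{y-\eta}=-\sum_{n\ge0}\frac{(r,(g+g^{-1})^nr)}{2\,y^{n+1}}.
\end{equation}
Thus $\nu_r(\eta)=P_r(\eta)/Q'(\eta)$. For a root $r\in L$, the polynomial $P_r$ is monic and integral of degree $\deg Q-1$.

Let $\sO=\Z[x]/(S)$, and let $u\mapsto u^*$ be its involution $x\mapsto x^{-1}$. The \emph{twist} by $a\in\Z[y]/(R)$ is the even lattice $\sO$ with the form
\begin{equation}\label{eq:twist}
(u,v)=-\Tr\big(a\,uv^*/R'(y)\big).
\end{equation}
Its dual is $(a(x^2-1))^{-1}\sO$, and $P_u=auu^*$ for $Q=R$. It is hyperbolic if and only if $a/R'>0$ at the zeros of $R$ in $(-2,2)$. Every even lattice which is free of rank one over $\sO$, with $x$ acting as an isometry, is a twist, because the trace dual of $\Z[y]/(R)$ is generated by $1/R'$. The same holds after completion at a prime.

Suppose that $S(1)\equiv2\bmod4$ and that $F_1$ has multiplicity $e\ge4$ in $S$ modulo $2$. Then the completion of $\sO$ at $\fp=(2,x-1)$ is a discrete valuation ring, in which $x\pm1$, $y$, $x^4-1$, $2$ have valuations $1,2,4,e$. The $\fp$-part of $G(L_S)$ is $\sO/\fp^{2k}$ with $k\ge1$. Since $L$ projects onto $L_S^*$, we obtain:
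\begin{equation}\label{eq:t4}
\text{if $g^4=1$ on $K_1$, then $k\le2$ and } t^4V_1=\fp^{4-2k}L_S/\fp^eL_S .
\end{equation}

\begin{lemma}\label{lem:exist}
Let $R=y^3-y^2-4y+2$ $(\lambda=1.7816\ldots)$ or $R=y^3-2y^2-4y+7$ $(\lambda=1.9635\ldots)$. Then $\sO$ is a principal ideal domain, so $L_S$ is the twist by some $a$. Let $P\in\Q[y]/(R)$ have signs $+,-,+$ at the zeros of $R$ in increasing order, and let $\mathfrak a$ be a fractional ideal of $\sO$ with $(P/a)=\mathfrak a\mathfrak a^*$. Then $\mathfrak a$ has a crossing generator $u$ with $P_u=P$.
\end{lemma}

\begin{proof}
In both cases $\sO$ is the maximal order. The discriminants are $4\cdot316^2$ and $229^2$, so the Minkowski bounds are less than $16$ and $6$. In the first case, the primes of norm less than $16$ are $(x-1)$, $(y-1)$, $(x-2)$ and $(x^{-1}-2)$. In the second case, the only prime of norm less than $6$ is $(y-1)$. So $\sO$ is principal.

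It remains to show that a unit of $\Z[y]$ which is positive at the two smaller zeros of $R$ is of the form $uu^*$. The units modulo squares form a group of order $8$.

In the first case, the units $-1$, $y^2+y-1$ and $(2-y)/(2+y)$ have signs $(-,-,-)$, $(+,-,+)$ and $(+,+,-)$. So they generate this group. The last one is the norm of $(x-1)/(x+1)$.

In the second case put
\begin{equation}\label{eq:w}
z=(2-y)^{-1},\qquad w=(x+1)(2-y).
\end{equation}
These are units with $z^3-4z+1=0$, $w^2=x$, $ww^*=1$ and $w+w^*=z$. The norm $2-y$ of $1-x$ has signs $(+,+,-)$. The norm $2-z$ of $1-w$ is a totally positive unit. It is not a square, as one sees from the homomorphism $\Z[y]=\Z[z]\to\Z/4$, $z\mapsto-1$. So these two norms and $-1$ generate the group.
\end{proof}

\section{Enriques surfaces and K3 surfaces}\label{sec:enr}

In this section we fix the notation attached to an automorphism, and derive constraints on its action on the anti-invariant lattice.

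We follow Allcock's description of the period lattice \cite{Al00}. Given an identification $L/2L=V$ of quadratic spaces, the K3 lattice is
$$H=\{(r,\rho)\in L\oplus M : \rho^2\in2\Z,\ \bar r=\bar\rho\},\qquad (r,\rho)^2=\tfrac12(r^2+\rho^2).$$
The Enriques involution acts as $(1,-1)$. Its anti-invariant lattice $U\oplus E_{10}(2)$ has the same isometry group as $M$, and the roots of this lattice are the doubles of the $(-1)$-vectors of $M$.

Let $\varphi$ be an automorphism of positive entropy of an Enriques surface $Y=X/\sigma$, and let $\tilde\varphi$ be a lift to the K3 surface $X$. It acts on $H=H^2(X,\Z)$ as $(g,f)$. Here $g$ is as in Section \ref{sec:twist}, $f\in{\rm O}(M)$ has finite order, and $\bar f=\bar g$. In particular $\chi_f\equiv(x+1)^2\chi_g\bmod2$.

Let $\delta$ be the eigenvalue of $\tilde\varphi^*$ on the holomorphic $2$-form. Let $T\subset M$ be the kernel of the minimal polynomial of $\delta$ evaluated at $f$, and put $N=T^\perp$. Then $\rk T\ge2$, and $N$ is reduced (\cite[Lemma 6.1]{OY20}). Let $\sR\subset V$ be the set of classes of roots of $N$. The other lift $\sigma\tilde\varphi$ replaces $(f,\delta)$ by $(-f,-\delta)$.

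If $r\in L$ and $\rho\in N$ are roots with $\bar r=\bar\rho$, then one of $\pm(r,\rho)$ is effective on $X$. The classes $v_\pm$ are nef. Therefore
\begin{equation}\label{eq:nocross}
\text{no crossing root of $L$ has its class in $\sR$.}
\end{equation}
We need the following converse.

\begin{proposition}\label{prop:real}
Let $g\in{\rm O}^+(L)$ have spectral radius $\lambda>1$. Let $f\in{\rm O}(M)$ have finite order, and suppose that $T=\Ker\Phi_8(f)$ has signature $(2,2)$ and that $N=T^\perp$ is reduced. Let $L/2L=V$ be an identification with $\bar g=\bar f$. Assume \eqref{eq:nocross}, and assume that $g$ fixes every root of $K$ whose class is in $\sR$. Then $\lambda\in\sD$.
\end{proposition}

\begin{proof}
Let $\Delta$ be the set of roots of $L$ with class in $\sR$. If $(r,\rho)\in H$ is a root orthogonal to $T$ and to some vector of $L$ of positive norm, then $r=0$ or $r^2<0$. As $N$ is reduced, this forces $r\in\Delta$.

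If $r\in\Delta\setminus K$, then the numbers $(r,v_\pm)$ are nonzero and have the same sign. So $r^\perp$ misses the segment from $v_++v_-$ to its image under $g$. The roots in $\Delta\cap K$ are fixed by $g$. Hence, for a general rational vector $v$ close to $v_++v_-$, the vectors $v$ and $gv$ lie strictly on the same side of $r^\perp$ for every $r\in\Delta$. This is condition 8) of \cite[Definition 7.1]{OY20}, and the other conditions are clear. So our data form an Enriques quadruple, and \cite[Theorem 7.4]{OY20} applies.
\end{proof}

We return to the automorphism $\varphi$.

\begin{lemma}\label{lem:det}
We have $\delta^4=\det f\cdot\det g$. In particular $\delta^8=1$.
\end{lemma}

\begin{proof}
Let ${\rm O}^+(M)$ be the stabilizer of a component of the period domain. The even sublattice of $M$ is $U\oplus U(2)\oplus E_8$. By Kneser's theorem \cite[Theorem 1.1, Corollary 1.2]{GHS09}, the elements of ${\rm O}^+(M)$ acting trivially on its glue group are products of reflections in roots. They form a subgroup of index $2$ which contains no reflection in a $(-1)$-vector. So these two kinds of reflections generate ${\rm O}^+(M)$.

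Borcherds' form $\Phi$ \cite{Bo96} is an automorphic form of weight $4$ for ${\rm O}^+(M)$, with some character $\psi$. It vanishes exactly on the mirrors of the $(-1)$-vectors, to order one. So $\psi$ is $-1$ on reflections in $(-1)$-vectors and $1$ on reflections in roots. Let $D(\gamma)=(-1)^{\rk(\gamma-1)}$ be the Dickson character of ${\rm O}(V)$. Comparing on generators gives $\psi(f)=\det f\cdot D(\bar f)$. Since ${\rm O}^+(L)$ is generated by reflections in roots, we also have
\begin{equation}\label{eq:dickson}
\det g=(-1)^{\rk(\bar g-1)}.
\end{equation}
At the period $\omega$ of $X$ we have $\psi(f)\Phi(\omega)=\Phi(\delta\omega)=\delta^{-4}\Phi(\omega)\ne0$.
\end{proof}

Write $f=hf'$, where $h$ and $f'$ are powers of $f$ of $2$-power order and of odd order respectively. For odd $m$ put $M_m=\Ker\Phi_m(f')$. These lattices have odd determinant, and $T\subset M_1$ by Lemma \ref{lem:det}. For $m>1$, the lattice $M_m$ is even and negative definite, and $M_m/2M_m=V_m$. We put $d=\dim V_1$, so that $\rk M_1=d+2$.

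\begin{lemma}\label{lem:odd}
Suppose that $\chi_g\equiv F_1^dF_3^iF_5^j$ with $j\le1$, and that $i\le2$ or $(d,i)=(0,3)$. Then $M_3\cong A_2,A_2^2,E_6$ for $i=1,2,3$, and $M_5\cong A_4$ for $j=1$. In particular $\sR$ contains all non-singular vectors of $V_3$ and of $V_5$.
\end{lemma}

\begin{proof}
For $p=3,5$, the group $G(M_p)$ is killed by $f'-1$ and embeds in $G(M_1)$. So it is $p$-elementary, and its length is at most $\rk M_p/(p-1)$ and at most $d+2$. The listed lattices are the only even negative definite ones with these properties.
\end{proof}

The next lemma concerns numerically trivial involutions (cf. \cite{MN84} and \cite[Lemma 7.7]{OY20}).

\begin{lemma}\label{lem:nt}
Let $n$ be a power of $2$ such that $\bar h^n=1$.

1) If $n\in\{4,8\}$ and $h^{2n}=1$, then $\Ker(h^n+1)$ does not have rank $n$.

2) If $\deg S\ge8$, or if $\deg S=6$ and $S,C$ are coprime modulo $2$, then $h^n=\pm1$.
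\end{lemma}

\begin{proof}
Suppose $h^n\ne\pm1$. If $\gamma\in{\rm O}(M)$ and $\gamma^2=-1$, then $\gamma-1$ has rank $6$ on $M/2M$, so $\bar\gamma\ne1$. Hence some power $\iota$ of $h^n$ is an involution different from $-1$. We have $\bar\iota=1$. By Lemma \ref{lem:inv}, either $l=0$, or $l=2$ and $c\in I$.

In the first case the definite eigenlattice is $E_8$. In the second case, adjoining half of a characteristic vector of $M$ to either eigenlattice gives an even unimodular $h$-stable lattice. So in both cases the eigenlattice containing $T$ has rank $4$. The corresponding primitive sublattice of $H$ is $U\oplus U(2)$ in the first case and $U(2)^2$ in the second.

By the Torelli theorem, $X$ has an involution acting as $-1$ on this sublattice and as $1$ on its complement. It commutes with $\sigma$ and $\tilde\varphi$. We apply \cite[Theorem 4.2.2]{Ni83} to its fixed locus. In the first case this locus contains an elliptic curve, which is impossible because periodic curves have negative self-intersection. So we are in the second case, and 1) follows from Lemma \ref{lem:sq}.

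The fixed locus now consists of eight disjoint smooth rational curves. Their images in $Y$ span a sublattice $A_1^4\subset K$. Under the hypotheses of 2), $K$ would then be even unimodular of rank $4$, which is absurd.
\end{proof}

\begin{lemma}\label{lem:finite}
Suppose that $\delta=\pm i$ and $\rk T=2$. Then $T$ is not $2$-elementary. If $T$ is even, then $N\not\cong D_5^2$.
\end{lemma}

\begin{proof}
Let $N'\subset N$ be the root sublattice. The root invariant of $Y$ is the pair formed by $N'$ and the kernel of $N'/2N'\to V$. By Nikulin and Kond\=o \cite{Ni84}, \cite{Ko86}, the group ${\rm Aut}(Y)$ is finite if this pair is $(D_8\oplus A_1^2,(\Z/2)^2)$ or $(D_5^2,\Z/2)$; these are their types III and IV. If $T$ is even, then $c\in N/2N$. This proves the second claim.

Suppose that $T$ is $2$-elementary. As $N$ is reduced of rank $10$, it is not unimodular, so $T\cong\langle2\rangle^2$. The nonzero $h$-invariant class of $T/2T$ has a representative of norm $4$, so it is not $c$. Thus $N$ is odd. Glue $N$ and $A_1^2$ to a definite unimodular lattice of rank $12$. Up to isometry, the only primitive $A_1^2$ with odd reduced complement in $\Z^{12}$, $E_8\oplus\Z^4$ or $D_{12}^+$ is $\langle e_1-e_2,e_3-e_4\rangle\subset D_{12}^+$. So $N'=D_8\oplus A_1^2$ is the even sublattice of $N$, and $Y$ is of type III, a contradiction.
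\end{proof}

\section{Counting periodic points}\label{sec:count}

In this section we prove our main obstruction, Theorem \ref{thm:count}. Put
$$\ell_n=2+\tr g^n,\qquad s_n=\tr f^n .$$

The periodic curves of $\varphi$ have their classes in $K$. So they form an ADE configuration of smooth rational curves. Contract them, and let $Y'$ be the resulting surface. All fixed points of $\varphi^n$ on $Y'$ are isolated. For such a point $p$, let ${\rm ind}_n(p)$ be the topological fixed point index of $\varphi^n$ at $p$, plus the number of curves over $p$ which $\varphi^n$ maps to themselves.

The fibre over $p$ is simply connected, so its preimage in $X$ has two components. We give $p$ the \emph{sign} $+$ for $\varphi^n$ if $\tilde\varphi^n$ preserves them, and the sign $-$ otherwise. The Lefschetz formulas for $\tilde\varphi^n$ and $\sigma\tilde\varphi^n$ give
\begin{equation}\label{eq:top}
\sum_{p\text{ of sign }\pm}{\rm ind}_n(p)=\tfrac12(\ell_n\pm s_n).
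\end{equation}

\begin{lemma}\label{lem:index}
We have ${\rm ind}_{kn}(p)\ge{\rm ind}_n(p)\ge1$ for all $k\ge1$. If no curve over $p$ is mapped to itself, then $\varphi^n$ has exactly one fixed point on $Y$ over $p$, and its multiplicity is ${\rm ind}_n(p)$.
\end{lemma}

\begin{proof}
We use a perturbation, as is usual at smooth points (cf. \cite{Zh05}). Write $(Y',p)=(\C^2/\Gamma,0)$, and lift $\varphi^n$ to a germ $\psi$ normalizing $\Gamma$. For a general scalar $\epsilon$ close to $1$, let $\psi_\epsilon$ be the germ on $Y'$ induced by $\epsilon\psi$. The index of $\varphi^{kn}$ at $p$ is the sum of the indices of the nearby fixed points of $\psi_\epsilon^k$.

None of the maps $\gamma(\epsilon\psi)^k$, $\gamma\in\Gamma$, has the eigenvalue $1$ at the origin. Deform $(\epsilon\psi)^k$ to its linear part, and scale this to $0$ along a general path in $\C$. This shows that $p$ has index one for $\psi_\epsilon^k$. The other nearby fixed points are isolated smooth points. Their multiplicities are positive and do not drop under iteration. This proves the inequalities.

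If the fibre over $p$ is not a point and none of its curves is preserved, then it is a chain of even length which is reversed. The only fixed point on it is the middle node. To compute its multiplicity, compare the Lefschetz formulas with and without this chain contracted.
\end{proof}

In particular, a point with ${\rm ind}_n(p)=1$ corresponds to a simple fixed point on $Y$. Let $A_p$ be the derivative of $\varphi^n$ there. Then $\det A_p=\pm\delta^n$ according to the sign. If all points of a given sign have ${\rm ind}_n(p)=1$, the holomorphic Lefschetz formula \cite{AB68} on $X$ gives
\begin{equation}\label{eq:hol}
\sum_{p\text{ of sign }\pm}\frac1{\det(1-A_p)}=\frac{1\pm\delta^{-n}}2 .
\end{equation}

The following numbers count, with multiplicities, the orbits of length $n$ of sign $+$ and of sign $-$:
\begin{gather*}
a_1=\frac{\ell_1+s_1}2,\quad b_1=\frac{\ell_1-s_1}2,\quad
a_3=\frac{\ell_3+s_3-2a_1}6,\quad b_3=\frac{\ell_3-s_3-2b_1}6,\\
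b_n=\frac{\ell_n-s_n}{2n},\qquad a_n=\frac{\ell_n-\ell_{n/2}}n-b_n\qquad(n=2,4).
\end{gather*}
Changing the lift interchanges $a_n$ and $b_n$ for odd $n$.

\begin{theorem}\label{thm:count}
1) All the numbers $a_n,b_n$ are non-negative.

2) Let $n\in\{1,2,4\}$. If $\delta^n=1$, then $b_n\ne1$. If $\delta^n\ne1$, then $b_n\ne0$.

3) If $\delta\ne-1$ and $b_1\le1$, then $b_3\ne1$.

4) If $\delta^4=-1$ and $\ell_1\le3$, then $a_4\ne0$.

5) If $\ell_1\le3$, $\ell_3=\ell_1+6$ and $s_3=s_1$, then $\delta=\pm1$.
\end{theorem}

\begin{proof}
1) Odd iterates preserve the sign of a fixed point, and even iterates make it $+$. Now use \eqref{eq:top} and Lemma \ref{lem:index}.

2) A point of sign $-$ for $\varphi^n$ has exact period $n$. If $b_n=1$, these points form one orbit of simple points, and the sum \eqref{eq:hol} consists of $n$ equal nonzero terms. If $b_n=0$, the sum is empty.

3) Suppose first that $b_1=1$, so that $\delta\ne\pm1$. Put $\epsilon=-\delta$, and let $A$ be the derivative of $\varphi$ at the fixed point $p$ of sign $-$. By \eqref{eq:hol},
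$$\det A=\epsilon,\qquad \tr A=(1+\epsilon^2)/(1+\epsilon).$$
So the eigenvalues of $A$ are $\pm\sqrt{-\epsilon}$ if $\epsilon^2=-1$, and $\epsilon^2,\epsilon^{-1}$ if $\epsilon^4=-1$. They are eighth roots of unity, on which cubing is a Galois automorphism. Hence $1/\det(1-A^3)=(1-\delta^{-3})/2$. Thus ${\rm ind}_3(p)=1$, and $p$ alone accounts for the right side of \eqref{eq:hol} for $n=3$. If instead $b_1=0$, then $\delta=1$ and this right side is zero. In both cases, $b_3=1$ would add one orbit of three simple points, whose contribution is nonzero.

4) By 2) for both lifts, $a_1,b_1\ge1$. So we may assume $b_1=1$. The point $p$ above is a smooth point of $Y'$, because the derivative at the node of a reversed chain has trace zero. The eigenvalues show that ${\rm ind}_2(p)=1<{\rm ind}_4(p)$.

5) We have $a_3=b_3=1$, and $b_1\le1$ for one of the lifts. Apply 3).
\end{proof}

The numbers $b_2$ and $b_4$ depend very little on $f$. Let $p_n$ be the sum of the $n$-th powers of the zeros of $S$. Let $p^0$ be the sum of the zeros of the product of cyclotomic polynomials of odd index which is congruent to $S$ modulo $2$. Put $\beta_n=(p_n-p^0)/2n$. Write $m_k(\gamma)$ for the multiplicity of $\Phi_k$ in $\chi_\gamma$, and put
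$$w_2=m_4+m_8+2m_{16}-m_{12}-m_{20}-m_{24},\qquad w_4=m_8+m_{16}-m_{24}.$$
Comparing the factors of $\chi_f$ and $(x+1)^2\chi_g$, we find
\begin{equation}\label{eq:b}
b_n=\beta_n+w_n(f)-w_n(g)\qquad(n=2,4).
\end{equation}

\section{Realization of $\mu_1$ and $\mu_2$}\label{sec:real}

In this section we apply Proposition \ref{prop:real} twice. Let $\zeta$ be a primitive eighth root of unity and $\sqrt2=\zeta+\zeta^{-1}$. Let $B_0$ and $B_1$ be $\Z[\zeta]$ with the forms $-\frac14\Tr(uv^*)$ and $-\frac14\Tr((1+\sqrt2)uv^*)$. They are odd unimodular lattices of signatures $(0,4)$ and $(2,2)$.

\begin{theorem}\label{thm:mu1}
$\mu_1\in\sD$.
\end{theorem}

\begin{proof}
{\bf The isometry of $M$.} Let $B_0^3$ carry the cyclic permutation composed with $\zeta$. This lattice is glued from the diagonal $B_0(3)$ and its complement $N=A_2^4$. Modulo $3$, the unit $1+\sqrt2$ is the norm of $(1+\zeta^2)(1-\zeta)$. So we can glue $T=B_1(3)$ to $N$ in place of $B_0(3)$. We get $M\cong{\rm I}_{2,10}$ and $f$ with $\chi_f=x^{12}+1$.

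Here $V_3=N/2N\cong\F_2[x]/(F_3^4)$. The space $V_1$ is a hyperbolic plane. Since $T/2T$ is one Jordan block, $\bar f$ acts non-trivially on it. As $f$ permutes the four copies of $A_2$ cyclically,
\begin{equation}\label{eq:frame}
v\in V_3\quad\text{and}\quad(v,\bar fv)=(v,\bar f^2v)=(v,\bar f^3v)=0\qquad\text{for all }v\in\sR .
\end{equation}

{\bf The isometry of $L$.} The trace polynomial of $S\Phi_{12}$ is $Q=(y^2-2y-1)(y^2-3)$. The element $a=y^3-3y-1$ takes the values $3\pm2\sqrt2$ at $1\pm\sqrt2$, and $-1$ at $\pm\sqrt3$. So formula \eqref{eq:twist}, with $Q$ in place of $R$, makes $\Lambda=\Z[x]/(S\Phi_{12})$ an even lattice of signature $(1,7)$. Its glue group is $\Z/7$, and $x$ acts on it as $-1$.

Let $\Lambda'$ have Gram matrix $\left(\begin{smallmatrix}-2&1\\1&-4\end{smallmatrix}\right)$, and let it carry the negative of the reflection in its root. By Milgram's formula, $\Lambda$ and $\Lambda'$ have opposite discriminant forms. Gluing them gives $L$ and $g$.

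Now $\Lambda'/2\Lambda'$ is a hyperbolic plane with non-trivial action, and $\Lambda/2\Lambda\cong\F_2[x]/(F_3^4)$. This ring is \'etale over the fixed ring of its involution, so the norm is surjective on units. Hence its non-degenerate invariant symmetric bilinear forms are all isomorphic. Each of them determines the invariant quadratic form, since $x-1$ is invertible. So we may identify $(L/2L,\bar g)$ with $(V,\bar f)$.

{\bf Positivity.} It suffices to show that no root $r$ with non-negative weights has a class satisfying \eqref{eq:frame}. Suppose that $r$ is such a root. Its component in $\Lambda'\otimes\Q$ lies in $2\Lambda'^*$ and has norm at least $-2$. So it is zero, or it has norm $-8/7$ and is negated by $g$. Put $\epsilon=0$ or $1$ accordingly. Since $Q(-2)=7$, the rational function \eqref{eq:P} equals
$$\frac1{Q}\Big(P+\frac{4\epsilon}{y+2}\Big)$$
for a monic cubic $P\in\Z[y]$. As $Q\equiv y^4+1\bmod2$, condition \eqref{eq:frame} gives $P\equiv y^3\bmod2$. Write
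$$P(\pm\sqrt3)=\pm\beta\sqrt3-\gamma,\qquad P(1\pm\sqrt2)=m\pm n\sqrt2 .$$
Then $\beta$ is odd, $\gamma$ is even, $m=4+\beta-\gamma$ and $n\equiv\beta+2\bmod4$. Non-negativity of the weights means
$$\gamma-8\epsilon\ge\sqrt3\,|\beta-4\epsilon|,\qquad m+\tfrac{12}7\epsilon\ge\sqrt2\,|n-\tfrac47\epsilon| .$$

Let $\epsilon=1$. Then $m\ge-1$, so $\beta-3\ge\sqrt3|\beta-4|$. This gives $\beta=5$, $\gamma=10$, $m=-1$ and $n\equiv3\bmod4$, and the second inequality fails.

Let $\epsilon=0$. Then $m\ge3$, so $\beta+1\ge\sqrt3|\beta|$. This gives $\beta=1$, $\gamma=2$, $m=3$, $n=-1$. So $arr^*=4-y$ in $\Z[x]/(S)$. But $a$ is a unit, and $4-y$ is a prime of $\Z[\sqrt2]$ of norm $7$. It is inert, since $x^2-4x+1$ is irreducible modulo $7$. This is a contradiction.
\end{proof}

The next construction has the same transcendental lattice ${\rm I}_{2,2}(4)$ as the example of \cite[Theorem 8.1]{OY20}, on which it is modelled.

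\begin{theorem}\label{thm:mu2}
$\mu_2\in\sD$.
\end{theorem}

\begin{proof}
{\bf Two isometries of $M$.} Let $T=B_1(2)$ and $N=N_0$. Let $f_1$ and $f_2$ act on $T$ by $\zeta$, on $A_1^4$ by $\rho_i\mapsto\rho_{i+1}$, and on $D_4$ by
$$f_1:(e_1,e_2,e_3,e_4)\mapsto(e_1,e_2,e_3,-e_4),\qquad f_2:(e_1,e_2,e_3,e_4)\mapsto(e_2,-e_1,e_4,e_3).$$
They differ by an element of the Weyl group of $D_4$, so they agree on $G(N)$. Take $v=\frac12\in T^*$ or $v=\frac12(e_1+\dots+e_4+\rho_1)\in N^*$. In both cases $2(v,f_j^iv)\equiv1,1,0,1\bmod2$ for $i=0,1,2,3$. So $T$ and $N$ glue to $M\cong{\rm I}_{2,10}$, and $f_1,f_2$ extend to $M$.

Apply Lemma \ref{lem:inv} to $\iota=f_1^4=f_2^4$. For either $f_j$, the module $I=t^4V\cong G(T)$ is cyclic of dimension $4$. So $V=V'\perp V''$, where $V'$ is a Jordan block of size $8$. The congruences above give $\theta=1$. The action on $V''\cong\Ker t^4/I\cong D_4/2D_4^*$ is trivial. We have $\sR\subset\Ker t^4$, and $\sR\cap I$ consists of the classes $\bar\rho_i$.

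For $v=t^4z\in I$ put $\eta(v)=q(t^2z)=(z,\bar f_j^2z)$. This does not depend on $z$, because $t^2\Ker t^4=t^6V$ is totally singular and orthogonal to $t^2V$. The function $\eta$ is constant on orbits.

We claim that $\eta(\bar\rho_1)$ takes different values for $f_1$ and $f_2$. Choose $z\in M$ of even norm with $(\bar\iota-1)\bar z=\bar\rho_1$. Being non-singular, $\bar\rho_1$ generates $I$. So the projection of $z$ generates $G(N)$, and its coordinates $z_1,\dots,z_4$ along $e_1,\dots,e_4$ lie in $\frac12+\Z$. Then $(z,f_2^2z)-(z,f_1^2z)=2(z_1^2+z_2^2)$ is odd, as claimed.

{\bf The isometry of $L$.} Here $R=y^3-2y^2-2y+2$, with zeros near $-1.170$, $0.689$, $2.481$. Let $L_S$ be the twist by the unit $a=y^2-3y+1$. It is hyperbolic. The module $G(L_S)\cong\Z[x]/(x^2-1,6x-4)$ has order $20$, and it is generated by $\xi=(x-x^{-1})^{-1}$. We have $\xi^2=-4/5$ and $(\xi,x\xi)=3/10$.

Let $K$ be the even sublattice of $\langle-1\rangle^3\oplus\langle-5\rangle$, with $g={\rm diag}(1,1,1,-1)$. The vector $\xi'=(\frac12,\frac12,\frac12,\frac3{10})\in K^*$ has $\xi'^2=-6/5$ and $(\xi',g\xi')=-3/10$. Gluing $\xi$ to $\xi'$ gives $L$ and $g$.

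The roots of $K$ span a lattice $A_3$, and they are fixed by $g$. So $\bar g$ fixes an anisotropic plane pointwise. The complement of this plane is of minus type. By \eqref{eq:t4}, with $e=6$ and $k=1$, it is one Jordan block, and $t^4V_1=\fp^2L_S/2L_S$. By Lemma \ref{lem:block}, $(L/2L,\bar g)$ is isomorphic to both $(V,\bar f_1)$ and $(V,\bar f_2)$.

{\bf Positivity.} The monic integral quadratics with signs $+,-,+$ at the zeros of $R$ are
\begin{equation}\label{eq:list}
y^2-1,\quad y^2-y,\quad y^2-y-1,\quad y^2-y-2,\quad y^2-2y,\quad y^2-2y-1 .
\end{equation}
Let $r=u+\kappa$ be a crossing root with $t^4\bar r=0$, where $u\in L_S^*$ and $\kappa\in K^*$. Then $u$ has $\fp$-adic valuation at least $2$. So $\kappa=(n_1,n_2,n_3,n_4/5)$ with integers $n_i$ of even sum. As $\kappa^2>-2$, we get $\kappa^2\in\{0,-\frac45,-\frac65\}$.

If $\kappa=0$, then $P_u$ is in \eqref{eq:list} and is congruent to $y^2$ modulo $2$. So $P_u=y^2-2y$. Evaluating $P_u=auu^*$ at $x=-1$ modulo $5$ gives $3\equiv u(-1)^2$, which is impossible.

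Let $\kappa\neq0$. We have $(x+1)u\in(x-1)^3\sO$, so $(y+2)P_u\equiv2P\bmod R$ with $P\in\Z[y]$ of degree at most $2$. The values of $P/R'$ at the zeros of $R$ are positive, and their sum $A$ is the coefficient of $y^2$ in $P$. All the zeros are less than $5/2$. Hence
$$-\frac{u^2}4=\frac{P(-2)}{10}>\frac{2A}9 .$$
This excludes $u^2=-4/5$. So $u^2=-6/5$, $A=1$ and $P(-2)=3$. Thus $P=y^2-1$, which is a unit.

Therefore $u$ is determined up to a unit $\epsilon\in\sO$ with $\epsilon\epsilon^*=1$. Up to sign, such units are the powers of one Salem number of degree $6$. The only such number below $1.5$ is $1.40126\ldots$ (see \cite{MOR18}), and $\mu_2$ is not a power of it. So $\epsilon=\pm x^n$. Moreover $\kappa=(0,0,0,\pm\frac25)$ is determined by $u$, and it lies in $2K^*$. So $\bar r\in L_S/2L_S\cap\Ker t^4=I$.

We have shown that the classes of crossing roots in $\Ker t^4$ form at most one $\bar g$-orbit, and that it lies in $I$. For one of $f_1,f_2$, the value $\eta(\bar\rho_1)$ differs from the value of $\eta$ on this orbit. For this choice \eqref{eq:nocross} holds, and Proposition \ref{prop:real} applies.
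\end{proof}

\section{Ruling out the other Salem numbers}\label{sec:out}

In this section we complete the proof of Theorem \ref{thm:main}. Let $\lambda=d_1(\varphi)$ satisfy $\tau_8<\lambda<\Dol$. By \cite[Theorem 1.1]{BRS23}, $\chi_g$ is a product of powers of $F_1,F_3,F_5,F_7,F_9$ modulo $2$. If $\deg S=10$, then $|S(\pm1)|$ are squares. So $\lambda$ appears in Table \ref{tab}. We name each number by its first digits, and we use the data of the table freely.

We always choose a lift with $\delta\ne-1$. Recall that $\Phi_1^2\mid\chi_f$ if $\delta=1$. By Lemma \ref{lem:sq},
\begin{equation}\label{eq:pm}
\text{if $F_5$ or $F_7$ has multiplicity one in $\chi_g$, then $f$ has an eigenvalue $\pm1$.}
\end{equation}

\begin{proposition}\label{prop:A}
$\lambda$ is none of $1.6054$, $1.6355$, $1.6610$, $1.6849$, $1.7220$, $1.8097$, $1.8310$, $1.8640$.
\end{proposition}

\begin{proof}
These numbers have $\beta_4=1$. If $\Phi_{24}\mid\chi_f$, then $\lambda=1.6849$ and $C=\Phi_3$ or $\Phi_6$, against Lemma \ref{lem:sq}. So $h^4=1$ on $M_m$ for $m>1$. Also $\rk M_1\le6$, unless $\lambda=1.7220$ and $d=6$. In that case \eqref{eq:pm} applies. So in all cases $h^8=1$ and $m_8(f)\le1$.

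Suppose $\Phi_8\nmid C$. Then $\bar h^4=1$, because $d\le4$ or $V_1=K/2K$. By Lemma \ref{lem:nt} 1), $h^4=1$. So $\delta^4=1$ and $b_4=1$ by \eqref{eq:b}. This contradicts Theorem \ref{thm:count} 2).

Suppose $\Phi_8\mid C$. By Lemma \ref{lem:sq}, $\lambda=1.7220$ and $C/\Phi_8$ has only linear factors. If $\bar g^4=1$ on $K/2K$, then $(g^4+1)/2$ splits off the $\Phi_8$-part of the even unimodular lattice $K\otimes\Z_2$, against Lemma \ref{lem:sq}. So $m_8(f)=1$ and $b_4=1$. But $\ell_2=\ell_4=7$, so $a_4=-1$.
\end{proof}

\begin{proposition}\label{prop:B}
$\lambda$ is none of $1.8348$, $1.9940$, $2.0112$, $1.9468$, $1.9877$, $2.0424$.
\end{proposition}

\begin{proof}
These numbers have $\beta_2=1$, and Lemma \ref{lem:nt} 2) applies to them.

The first three have degree $8$. By Lemma \ref{lem:sq}, $C$ has only linear factors. Then $\bar h^2=1$ for reasons of dimension, so $h^2=\pm1$. If $h^2=1$, then $\delta=1$ and $b_2=1$, which is impossible. If $h^2=-1$, then $\lambda\ne2.0112$ and $\chi_f=\Phi_{20}\Phi_4^2$. So $b_2=2$, and $\det g=1$ by Lemma \ref{lem:det}. Lemma \ref{lem:sq} now gives $C=\Phi_1^2$. Then $\ell_1\ge4$ and $\ell_2=6$, so $a_2<0$.

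The last three have degree $6$. Here $h=\pm1$ on $M_7$ or $M_9$, so $h^2$ and $h^4$ differ from $-1$. If none of $\Phi_4,\Phi_8,\Phi_{12}$ divides $C$, then $\bar h^2=1$. So $h^2=1$ and $b_2=1$, which is impossible. Otherwise Lemma \ref{lem:sq} leaves only $C=x^4-1$. As in the previous proof, the $\Phi_4$-part of $K\otimes\Z_2$ does not split off. So $\bar h$ and $h$ have order $4$. Thus $b_2=m_4(f)\ge1$, and $\det f=-1$ by Lemma \ref{lem:det}.

If $\delta=1$, then $\Phi_1^3\Phi_2\mid\chi_f$ and $b_2=1$, which is impossible. So $\delta=\pm i$. For $2.0424$ we have $\ell_1=\ell_2=5$, so $a_2<0$. For $1.9468$ we have $\ell_1=3$, $\ell_3=9$ and $s_3=s_1$, against Theorem \ref{thm:count} 5). For $1.9877$ we have $\ell_1=2$ and $\ell_3=11$. So $a_1=b_1=1$ and $s_1=0$. For the lift with $\Phi_{18}\mid\chi_f$ we get $s_3=3$ and $b_3=1$, against Theorem \ref{thm:count} 3).
\end{proof}

\begin{proposition}\label{prop:C}
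$\lambda$ is none of $1.8050$, $2.0563$, $1.9267$, $1.9985$, $1.8251$.
\end{proposition}

\begin{proof}
The first four numbers have $R(-1)=2$, and $F_3\nmid C$ by Lemma \ref{lem:sq}. So $\sO$ is regular at $(2,\Phi_3)$, and $V_3$ is a single Jordan block over $\F_4$.

For $1.8050$ and $2.0563$ this block has size $3$, so $m_{12}(f)=1$. By \eqref{eq:pm}, $f=1$ on the rank two lattice $M_1$. So $\delta=1$ and $b_2=1$, which is impossible.

For $1.9267$ and $1.9985$ the block has size $4$, and $h^4=\pm1$ by Lemma \ref{lem:nt} 2). If $h^4=-1$, then $\chi_f=x^{12}+1$. Let $h^4=1$. Then $f$ has characteristic polynomial $\Phi_3\Phi_6\Phi_{12}$ on the cyclic module $M_3\otimes\Z_2$. By Lemma \ref{lem:sq}, $\Phi_1\Phi_2\mid\chi_f$. If $\Phi_4\nmid\chi_f$, then $\Ker(h^2+1)$ is definite of rank $4$, and it has length $4$ by Lemma \ref{lem:inv}. So it is $A_1^4$, which has no isometry of order $12$. Hence $\chi_f=x^{12}-1$.

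In both cases $\delta\ne\pm1$, $s_1=s_3=0$, and $\det g=-1$ by Lemma \ref{lem:det}. So $\lambda=1.9267$ and $C=\Phi_1\Phi_2$. Then $\ell_1=2$ and $\ell_3=8$, against Theorem \ref{thm:count} 5).

For $1.8251$, again $f=1$ on $M_1$. Lemma \ref{lem:sq} excludes $\Phi_{14}\mid\chi_f$ and $\Phi_3\Phi_6\mid\chi_f$. If $\Phi_6^2$ or $\Phi_{12}$ divided $\chi_f$, then $M_3$ would be an eigenlattice of an involution, hence even unimodular of rank $4$. So $\chi_f=\Phi_1^2\Phi_3^2\Phi_7$, and
$$a_1=1,\qquad b_1=2,\qquad a_2=0,\qquad b_3=0.$$
There are no periodic curves, as $K=0$. A multiple fixed point of sign $-$ would have eigenvalues $1,-1$. It would have multiplicity at least $4$ for $\varphi^2$, against $a_2=0$. So $\varphi$ has three simple fixed points, and they remain simple for $\varphi^2$.

By \eqref{eq:hol}, the derivative has trace $1$ at the point of sign $+$, and traces $\pm\alpha$ at the other two, for some $\alpha$. For $n=2$ and the sign $+$, formula \eqref{eq:hol} reads $\frac13-\frac2{\alpha^2}=1$. So $\alpha^2=-3$. At the two points of sign $-$, the derivative of $\varphi^3$ then has trace $\pm(\alpha^3+3\alpha)=0$ and determinant $-1$. So they are multiple fixed points of $\varphi^3$, against $b_3=0$.
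\end{proof}

\begin{proposition}\label{prop:D}
$\lambda$ is none of $1.9164$, $2.0495$, $2.0220$.
\end{proposition}

\begin{proof}
For the first two numbers, $C$ has only linear factors by Lemma \ref{lem:sq}. So $d=6$, and \eqref{eq:pm} gives $h^8=1$ and $m_8(f)\le1$. We claim that $C=\Phi_1\Phi_2$ and $m_8(f)=1$. For $2.0495$ this follows from Lemma \ref{lem:sq} and \eqref{eq:t4}. For $1.9164$ we have $\beta_4=1$, so $m_8(f)=1$ by Theorem \ref{thm:count} 2). Then $t^4V_1\ne0$ by Lemma \ref{lem:nt} 1). In a symplectic space, unipotent Jordan blocks of a given odd size come in pairs. So $V_1$ is a single block, and $\det g=-1$ by \eqref{eq:dickson}. This proves the claim.

Now $\ell_1=3$, $\ell_3=9$ and $s_3=s_1$, so $\delta=1$. By Lemma \ref{lem:det}, $f$ has characteristic polynomial $\Phi_8\Phi_1^3\Phi_2$ on $M_1$. Then $b_2=1$, which is impossible.

Let $\lambda=2.0220$. Again $C=\Phi_1\Phi_2$ by Lemma \ref{lem:sq}. By \eqref{eq:t4}, $t^4$ has rank at least $6$, so $\bar h^8\ne1$. Let $\iota=h^8$, $W=\Ker\Phi_{16}(f)$ and $Z=W^\perp$. Then $\rk Z=4$, $l\in\{2,4\}$, and $W$ is even and definite. The element $1+h^4$ kills $G(W)$, and $w^2=(w,(1+h^4)w)$ for $w\in W^*$. So $W$ and $Z$ are alternating. In particular, if $l=4$, then $Z(1/2)$ is even unimodular.

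If $\delta=1$, then $\chi_f=\Phi_{16}\Phi_1^3\Phi_2$ by Lemma \ref{lem:det}, and $b_2=1$. If $\delta^4=-1$, then $Z=\Ker\Phi_8(f)$ is even. So $l=4$ by Lemma \ref{lem:inv}, and $Z(1/2)$ contradicts Lemma \ref{lem:sq}.

Hence $\delta=\pm i$ and $\chi_f=\Phi_{16}(x^4-1)$. If $l=2$, then $h^2$ acts trivially on $G(Z)$, so $h^2|Z$ extends by the identity of $W$ to an involution of $M$. Then $T$ is $2$-elementary, against Lemma \ref{lem:finite}.

So $l=4$. The eigenlattices of $h^2$ in $Z(1/2)$ are even, definite and $2$-elementary of rank $2$. Thus $T\cong\langle4\rangle^2$ and $N\cap Z=\langle z_1,z_2\rangle\cong\langle-4\rangle^2$. The class $c$ is the only nonzero invariant vector of the cyclic module $I=Z/2Z$. So it lies in $T/2T$, and $N$ is even. By Lemma \ref{lem:small}, $W\cong D_4^2$. The lattice $N$ is obtained by gluing $z_1/2$ and $z_2/2$ to two distinct orthogonal classes of odd norm in $G(D_4)^2$. Such classes lie in different summands. So $N\cong D_5^2$, against Lemma \ref{lem:finite}.
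\end{proof}

For the two remaining numbers we also need crossing roots.

\begin{proposition}\label{prop:E}
$\lambda\ne1.9635$.
\end{proposition}

\begin{proof}
Here $R=y^3-2y^2-4y+7$, and $x^2-1$ is a unit of $\sO$. We have $(2)=\fq\fq'$, where
$$\fq=(y-1)=(y^2-3),\qquad\fq^3=(y+1),\qquad\fq'^2=(y^2+y-1).$$
By Lemma \ref{lem:sq}, $C$ is none of $\Phi_5,\Phi_{10},\Phi_8,\Phi_3\Phi_6,\Phi_3\Phi_4,\Phi_6\Phi_4$. In particular, Lemma \ref{lem:odd} applies.

{\bf Case $d\le2$.} The minimal polynomial of $g|K$ kills $G(L_S)$. So $(a)=\fq^j$ with $j\le3$, and $j\le1$ unless $\Phi_3\mid C$. The proof of Lemma \ref{lem:exist} shows that every unit has equal signs at the two smaller zeros of $R$. The signs of $a$ there are opposite. So $j$ is odd.

If $j=1$, apply Lemma \ref{lem:exist} to $P=(y-2)(y+1)$. We get a crossing root generating $\fq$. Its class lies in $V_5$, against \eqref{eq:nocross}.

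Let $j=3$. Then $G(L_S)\cong\Z[\omega]/8$, where $x$ acts as a cube root of unity $\omega$. Apply Lemma \ref{lem:exist} to $P=(y-2)(y^2+y-1)/(y+1)$. We get a crossing vector $u\in L_S^*$ generating $\fq'\fq^{-3}$, with $u^2=-5/4$. A vector of $K^*$ glued to $\alpha u$ has norm $\frac54\alpha\alpha^*$ modulo $2$. So the norms in $K^*$ lie in $\frac14\Z$ and differ from $-\frac12$.

Since $\det K^*=1/64$ and Hermite's constant in rank $4$ is $\sqrt2$, there is $\kappa\in K^*$ with $\kappa^2=-\frac14$. It is orthogonal to $K_1$, because $K_1$ is zero or has determinant $3$, and $A_2^*$ has no nonzero vector that short. The vector $\kappa'=(1-g)\kappa$ has norm at least $-1$ and congruent to $-\frac34$ modulo $2$. So $\kappa'^2=-\frac34$, and $\kappa'$ is glued to $\alpha u$ with $\alpha\alpha^*=1$ in $\Z[\omega]/8$.

There are $12$ such $\alpha$. They are the elements $\pm w^n$, with $w$ as in \eqref{eq:w}. Indeed $w^2=\omega$, and $w^3=\pm1$ would give $z\equiv\pm1\bmod8$, against $z^3-4z+1=0$. So one of the vectors $\pm w^nu+\kappa'$ is a crossing root of $L$. Its class lies in $V_3$, against \eqref{eq:nocross}.

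{\bf Case $d=4$.} Since $K$ is not unimodular, $\Phi_4\mid C$. By Lemma \ref{lem:sq}, $C=x^4-1$ or $\Phi_4^2$. So $\ell_1=4$ and $\ell_3=7$. Lemma \ref{lem:nt} 2) applies. The spaces $V_3$ and $V_5$ are of minus type, so $V_1=K/2K$ is of plus type. For $m=3,5$, let $h$ act on $M_m$ as $(-1)^{\epsilon_m}$, with $\epsilon_m\in\{0,1\}$. Then $b_3=\epsilon_3$.

Let $C=x^4-1$. As in Proposition \ref{prop:B}, $h$ has order $4$. We have $b_2=1+m_4(f)$ and $a_2+b_2=2$. So $m_4(f)=1$, and $\delta=1$ by Lemma \ref{lem:finite}. By Lemma \ref{lem:det}, $f$ has characteristic polynomial $\Phi_4\Phi_1^3\Phi_2$ on $M_1$. Hence $b_1=2-\epsilon_3-\epsilon_5$. Theorem \ref{thm:count} 2) and 3) force $\epsilon_3=\epsilon_5=0$.

Then $\Ker(h-1)^\perp$ is reduced of rank $3$. Its glue group is killed by $h-1$, so has order at most $4$. So this lattice is $A_3$. Its vectors of norm $-4$ are not characteristic in $M$. Thus $V_1$ contains an anisotropic plane and a nonzero singular vector orthogonal to it. So $V_1$ is of minus type, a contradiction.

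Let $C=\Phi_4^2$. Then $h^2=1$, $\delta=1$ and $\det f=1$. So one eigenlattice $Z$ of $h$ in $M_1$ has rank $2$, and it is definite. The space $tV_1$ is a totally singular plane, since $(v,gv)=0$ on $K$. By Lemma \ref{lem:inv} for $\iota=h$, we have $l=2$ and $c\notin I$, and the eigenlattices of $h$ in $M$ are alternating. Hence $Z(1/2)$ is even of determinant dividing $15$. This determinant is $3$ or $15$.

If $Z=\Ker(f+1)$, it follows that $\epsilon_3=1$. Then $b_1=1-\epsilon_5$ and $b_3=1$, which is impossible. If $Z=\Ker(f-1)$, it follows that $\epsilon_3=0$. Then $\Ker(h-1)$ is even of rank at least $4$, and $\Ker(h+1)$ is even by Lemma \ref{lem:small} 1). This contradicts $c\notin I$.
\end{proof}

\begin{proposition}\label{prop:F}
$\lambda\ne1.7816$.
\end{proposition}

\begin{proof}
Here $R=y^3-y^2-4y+2$ and $(2)=\fp^4\fq$, where
$$\fp=(x-1),\quad\fp^2=(y)=(y-2),\quad\fp^6=(y^2-2),\quad\fq=(y-1),\quad\fq^2=(y+1).$$
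By Lemma \ref{lem:sq}, either $C=\Phi_8$, or $g^4=1$ on $K$, or $C=\Phi_1\Phi_2\Phi_m$ with $m\in\{3,6\}$. So $(a)=\fp^{2k-2}\fq^j$, and $j=0$ except possibly in the last case. When $j=0$, Lemma \ref{lem:exist} applied to $y^2-2y$, $y^2-2$ and $y^2-y-2$ gives
\begin{equation}\label{eq:roots}
\begin{array}{ll}
\text{crossing roots in $L_S$ generating $\fp^2$, $\fp^3$ and $\fp\fq$,}&\text{if }k=1,\\
\text{a crossing root in $L_S$ generating $\fp^2$,}&\text{if }k=2 .
\end{array}
\end{equation}
Let $J_S$ be the plane $\fp^2L_S/\fp^4L_S\subset V_1$. We will use the following remark three times. Suppose that $M_3=A_2$ lies in a sublattice $D_4\subset N$, and let $J\subset V$ be the image of the radical of $D_4/2D_4$. Then
\begin{equation}\label{eq:D4}
v+v'\in\sR\qquad\text{for all }0\ne v\in V_3\text{ and }v'\in J.
\end{equation}

{\bf Case $C=\Phi_8$.} We have $\ell_1=3$, $a_2+b_2=1$ and $a_4+b_4=1$. By Theorem \ref{thm:count} 2) and 4), $b_4\ne1$. So $b_4=0$, and $h^4=1$ by \eqref{eq:b}. Then $(g^4+1)L_S^*\subset2L_S$ at $\fp$, so $k=1$.

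The module $V_1$ has two generators, so it consists of two blocks of size $4$. Thus $\bar h^2-1$ has rank $4$, and $m_4(f)\ge2$. Since $b_2=m_4(f)-1$, we get $m_4(f)=2$ and $b_2=1$. So $\delta=\pm i$. For $\iota=h^2$ we have $l=4$ and $c\notin I$. So $T$ is even and $N$ is odd, and $N\cong N_0$ by Lemma \ref{lem:small}.

By \eqref{eq:roots}, every nonzero $v'\in J_S$ is the $V_1$-component of the class of a crossing root whose $V_3$-component is nonzero. In particular $J_S$ is totally singular. By Lemma \ref{lem:inv} 3), the planes $J$ and $J_S$ both lie in the $3$-dimensional kernel of $q$ on $I=t^2V_1$. So they meet, and \eqref{eq:D4} contradicts \eqref{eq:nocross}.

From now on $g^4=1$ on $K_1$. By \eqref{eq:t4} and Lemma \ref{lem:nt} 1), $h$ has order $8$. Put $\iota=h^4$ and $W=\Ker\Phi_8(f)$. Then $\bar\iota-1$ has rank $2k$, and $\rk W\in\{4,8\}$. If $l=4$, then $\rk W=4$, because $W^\perp$ contains the lattice $M_3$ of odd determinant.

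{\bf Case $j>0$.} The lattice $K_1$ has rank $2$ and glue group $(\Z/2)^2\oplus\Z/3$, and $g$ acts non-trivially on the $2$-part. So $K_1\cong A_2(2)$. It is glued at $3$ to $\Ker\Phi_m(g)\cong A_2(2^j)$, so $j$ is even. Hence $j=2$ and $m=3$.

Now $\Phi_3(g)L_S^*=L_S$ at $\fq$, so $\bar h\ne1$ on $V_3$. Thus $f$ has characteristic polynomial $\Phi_3\Phi_6$ or $\Phi_{12}$ on $M_3$. We get $\ell_1=2$, $\ell_3=8$ and $s_3=s_1$. So $b_3=1$, and $\delta=1$ by Theorem \ref{thm:count} 5). Then $\Phi_8\Phi_1^2\mid\chi_f$, so $s_1\ge0$ and $b_1\le1$. This contradicts Theorem \ref{thm:count} 3).

{\bf Case $j=0$, $k=2$.} Here $V_1$ is a single block of size $8$. It is of minus type, since $V_3$ is. We have $l=4$ and $c\notin I$. If $W$ is definite, it is $A_1^4$ with the summands permuted cyclically. This gives $\theta=0$, against Lemma \ref{lem:block}. So $T=W$ and $N\cong N_0$. The plane $J$ is a submodule of the cyclic module $V_1$, so $J=J_S$. Now \eqref{eq:roots} and \eqref{eq:D4} contradict \eqref{eq:nocross}.

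{\bf Case $j=0$, $k=1$.} We first show that $t^3K_1^*\subset2K_1^*$. Otherwise $K_1^*\otimes\Z_2$, and hence its dual, is free of rank one over $\Z_2[g]/(g^4-1)$. Then $K_1\otimes\Z_2$ has a circulant Gram matrix with first row $(\alpha,\beta,\gamma,\beta)$. Its determinant $((\alpha+\gamma)^2-4\beta^2)(\alpha-\gamma)^2$ is odd or divisible by $16$. But the $2$-part of $G(K_1)$ has order $4$.

It follows that $t^3V_1=\fp L_S/\fp^4L_S$. The four generators of this module form one $\bar g$-orbit. By \eqref{eq:roots}, they are classes of crossing roots. The other elements form the totally singular plane $t^4V_1=J_S$. Therefore
\begin{equation}\label{eq:t3}
\sR\cap t^3V_1=\emptyset .
\end{equation}
Moreover $V_1=V'\perp V''$, where $V'$ is a block of size $6$ and $\dim V''\le2$. By Lemma \ref{lem:inv} there are two possibilities.

Suppose that $l=4$ and $c\in I$. If $W$ is definite, it is $A_1^4$. Its roots lie in $I=t^4(M_1/2M_1)$. Since $t$ maps $M/2M$ into $c^\perp$, their classes lie in $t^3V_1$, against \eqref{eq:t3}. So $W^\perp$ is definite. It is even, and it is not alternating since $W(1/2)$ is odd. Thus $W^\perp\cong D_6\oplus A_1^2$. Every isometry of this lattice acts on its glue group with order at most $2$. But $h$ has order $4$ on $G(W)$.

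Suppose that $l=2$ and $c\notin I$. The eigenlattices are alternating. The definite one is $D_4$ or $D_8$, and the other one is odd. If $W$ is odd, then $\rk W=8$, by the remark after Lemma \ref{lem:sq}. So $W^\perp\cong D_4$ contains $M_3=A_2$, and $J=I=J_S$. Then \eqref{eq:roots} and \eqref{eq:D4} contradict \eqref{eq:nocross}.

So $W$ is definite and $W^\perp$ is odd. Then the degenerate space $W/2W$ embeds in $V_1$, which has dimension at most $8$. Hence $W\cong D_4$. Let $v=v'+v''$ generate the cyclic module $W/2W$, with $v'\in V'$ and $v''\in V''$. The vector $tv$ lies outside the radical of $W/2W$, so it is in $\sR$. As $t^3v\ne0=t^4v$, the vector $tv'$ generates $t^3V_1$ and is non-singular. So $tv''$ is singular. In a plane this forces $tv''=0$. Thus $tv\in t^3V_1$, against \eqref{eq:t3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \cite[Theorem 1.1]{OY20}, $\tau_8=\min\sD$, and $\Dol\in\sD$ by \cite{Do18}. Theorems \ref{thm:mu1} and \ref{thm:mu2} realize $\mu_1$ and $\mu_2$. Propositions \ref{prop:A}--\ref{prop:F} exclude the other $24$ entries of Table \ref{tab}.
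\end{proof}

\appendix

\section{Table}

A complete list of the Salem numbers of degree at most $10$ up to $\Dol$ is given in \cite[Appendix]{MOR18}. Table \ref{tab} contains those $\lambda$ with $\tau_8<\lambda<\Dol$ for which $S$ is a product of powers of $F_1,F_3,F_5,F_7,F_9$ modulo $2$, and for which $|S(\pm1)|$ are squares if $\deg S=10$. The second column gives the coefficients of $S$ from the leading one to the middle one. The values of $\lambda$ are truncated.

\begin{table}[htp]
\caption{The candidates between $\tau_8$ and $\Dol$}\label{tab}
{\footnotesize
$$\begin{array}{|c|l|l|c|c|c|c|}
\hline
\lambda&\text{coefficients}&S\bmod2&S(1),S(-1)&p_1,p_2,p_3,p_4&\beta_2,\beta_4&\text{see}\\ \hline
1.6054&1,-2,1,0,-1&F_5^2&-1,7&2,2,2,6&1,1&\ref{prop:A}\\
1.6355&1,-2,2,-3&F_9&-1,13&2,0,5,8&0,1&\ref{prop:A}\\
1.6610&1,-2,1,-1,1&F_3F_7&-1,11&2,2,5,6&1,1&\ref{prop:A}\\
1.6849&1,-1,-1,0,0&F_1^2F_3^3&-2,2&1,3,4,7&1,1&\ref{prop:A}\\
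1.7220&1,-1,-1&F_5&-1,3&1,3,7,7&1,1&\ref{prop:A}\\
1.7816&1,-1,-1,0&F_1^4F_3&-2,2&1,3,4,11&0,1&\ref{prop:F}\\
1.8050&1,-2,0,1,-1,1&F_3^3F_5&-1,1&2,4,5,12&2,2&\ref{prop:C}\\
1.8097&1,-1,0,-2,0&F_1^2F_7&-4,8&1,1,7,9&0,1&\ref{prop:A}\\
1.8251&1,-1,-2,0,1,1&F_3^2F_7&-1,1&1,5,7,13&2,2&\ref{prop:C}\\
1.8310&1,-2,0,1&F_9&-1,5&2,4,5,8&1,1&\ref{prop:A}\\
1.8348&1,0,-1,-2,-3&F_5^2&-7,1&0,2,6,14&1,2&\ref{prop:B}\\
1.8640&1,-1,-2,0,2&F_1^2F_7&-2,2&1,5,7,9&1,1&\ref{prop:A}\\
\mathbf{1.8832}&1,-2,1&F_3^2&-1,7&2,2,8,14&1,2&\ref{thm:mu1}\\
1.9164&1,-1,-1,-1,0&F_1^4F_5&-4,4&1,3,7,11&0,1&\ref{prop:D}\\
1.9267&1,0,-2,-2,-1&F_3^4&-7,1&0,4,6,12&2,2&\ref{prop:C}\\
1.9468&1,-1,-1,-1&F_7&-3,3&1,3,7,15&1,2&\ref{prop:B}\\
1.9635&1,-2,-1,3&F_3F_5&-1,1&2,6,5,14&2,2&\ref{prop:E}\\
\mathbf{1.9748}&1,-2,1,-2&F_1^6&-2,10&2,2,8,14&-1,1&\ref{thm:mu2}\\
1.9877&1,0,-2,-3&F_9&-5,1&0,4,9,16&1,2&\ref{prop:B}\\
1.9940&1,-2,1,-2,1&F_5^2&-3,13&2,2,8,14&1,2&\ref{prop:B}\\
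1.9985&1,-2,1,-2,1,-2&F_1^2F_3^4&-4,16&2,2,8,14&1,2&\ref{prop:C}\\
2.0112&1,-3,3,-3,3&F_3F_9&-1,23&3,3,9,15&1,2&\ref{prop:B}\\
2.0220&1,-2,0,0,0&F_1^8&-2,6&2,4,8,16&-1,1&\ref{prop:D}\\
2.0424&1,-3,3,-3&F_7&-1,17&3,3,9,15&1,2&\ref{prop:B}\\
2.0495&1,-1,-1,-1,-2&F_1^4F_5&-6,2&1,3,7,19&0,2&\ref{prop:D}\\
2.0563&1,-2,0,-1,1,1&F_3^3F_5&-1,9&2,4,11,20&2,3&\ref{prop:C}\\
\hline
\end{array}$$}
\end{table}

\begin{thebibliography}{MMV25}

\bibitem[Al00]{Al00} D. Allcock, \emph{The period lattice for Enriques surfaces}, Math. Ann. 317 (2000).

\bibitem[AB68]{AB68} M. F. Atiyah, R. Bott, \emph{A Lefschetz fixed point formula for elliptic complexes II}, Ann. of Math. 88 (1968).

\bibitem[Bo96]{Bo96} R. E. Borcherds, \emph{The moduli space of Enriques surfaces and the fake monster Lie superalgebra}, Topology 35 (1996).

\bibitem[BRS23]{BRS23} S. Brandhorst, S. Rams, I. Shimada, \emph{On characteristic polynomials of automorphisms of Enriques surfaces}, Publ. RIMS 59 (2023), 633--656.

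\bibitem[BZ25]{BZ25} S. Brandhorst, M. Zach, \emph{An explicit Enriques surface with an automorphism of minimum entropy}, arXiv:2502.19018.

\bibitem[CS99]{CS99} J. H. Conway, N. J. A. Sloane, \emph{Sphere packings, lattices and groups}, 3rd ed., Springer, 1999.

\bibitem[Do18]{Do18} I. Dolgachev, \emph{Salem numbers and Enriques surfaces}, Exp. Math. 27 (2018), 287--301.

\bibitem[GHS09]{GHS09} V. Gritsenko, K. Hulek, G. K. Sankaran, \emph{Abelianisation of orthogonal groups and the fundamental group of modular varieties}, J. Algebra 322 (2009).

\bibitem[GM02]{GM02} B. H. Gross, C. T. McMullen, \emph{Automorphisms of even unimodular lattices and unramified Salem numbers}, J. Algebra 257 (2002), 265--290.

\bibitem[IT21]{IT21} K. Iwasaki, Y. Takada, \emph{K3 surfaces, Picard numbers and Siegel disks}, arXiv:2111.03787.

\bibitem[Ko86]{Ko86} S. Kond\=o, \emph{Enriques surfaces with finite automorphism groups}, Japan. J. Math. 12 (1986).

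\bibitem[MMV25]{MMV25} G. Martin, G. Mezzedimi, D. C. Veniani, \emph{The Enriques surface of minimal entropy}, arXiv:2511.21286.

\bibitem[MOR18]{MOR18} Y. Matsumoto, H. Ohashi, S. Rams, \emph{On automorphisms of Enriques surfaces and their entropy}, Math. Nachr. 291 (2018); arXiv:1707.02563.

\bibitem[Mc02]{Mc02} C. T. McMullen, \emph{Dynamics on K3 surfaces: Salem numbers and Siegel disks}, J. Reine Angew. Math. 545 (2002).

\bibitem[Mc16]{Mc16} C. T. McMullen, \emph{Automorphisms of projective K3 surfaces with minimum entropy}, Invent. Math. 203 (2016).

\bibitem[MN84]{MN84} S. Mukai, Y. Namikawa, \emph{Automorphisms of Enriques surfaces which act trivially on the cohomology groups}, Invent. Math. 77 (1984).

\bibitem[Ni83]{Ni83} V. V. Nikulin, \emph{Factor groups of groups of automorphisms of hyperbolic forms with respect to subgroups generated by $2$-reflections}, J. Soviet Math. 22 (1983).

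\bibitem[Ni84]{Ni84} V. V. Nikulin, \emph{On a description of the automorphism groups of Enriques surfaces}, Soviet Math. Dokl. 30 (1984).

\bibitem[OY20]{OY20} K. Oguiso, X. Yu, \emph{Minimum positive entropy of complex Enriques surface automorphisms}, Duke Math. J. 169 (2020); arXiv:1807.09452.

\bibitem[Zh05]{Zh05} G. Y. Zhang, \emph{Fixed point indices and periodic points of holomorphic mappings}, arXiv:math/0511250.

\end{thebibliography}

\end{document}
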